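\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\operatorname{law}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{hypothesis}[theo]{Hypothesis}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Collapse onto balance in strongly coupled stochastic mean field networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ noisy agents whose mean field interaction is multiplied by a factor $\gamma(n)\to\infty$. Qui\~ninao and Touboul conjectured that such a network has limit solutions along which the net input of every agent vanishes. They also conjectured that it collapses onto these balanced states whenever they attract a single agent placed in their frozen field. We show that both assertions are false in general, the second one already for a conductance-based excitatory-inhibitory network. We then prove them under a collective stability condition, namely exponential relaxation of the net input along the noiseless Vlasov flow. This result holds for general smooth kernels and every diverging $\gamma(n)$, for as long as the limit remains in the stable region. It also identifies the limit: propagation of chaos holds towards an explicit McKean-Vlasov diffusion whose law stays balanced. As an application, we prove the conjectured behavior of chemically coupled FitzHugh-Nagumo networks and reduce their voltage dynamics to a planar differential equation.
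\end{abstract}

\section{Introduction}

The input of a cortical neuron is the sum of a large excitatory current and a large inhibitory one. In the theory of van Vreeswijk and Sompolinsky \cite{vVS}, the network adjusts its own activity so that the two nearly cancel. A general framework for this mechanism is the system
\begin{equation}\label{net}
dX^i_t=f(X^i_t)\,dt+\frac{\gamma}{n}\sum_{j=1}^n b(X^i_t,X^j_t)\,dt+\sigma(X^i_t)\,dW^i_t,\qquad i=1,\dots,n.
\end{equation}
Here $X^i_t\in\R^d$ is the state of agent $i$, $f$ is its intrinsic drift, $b$ is the synaptic kernel, and the $W^i$ are independent Brownian motions in $\R^k$. A constant $\gamma$ gives the classical mean field regime, for which we refer to Sznitman \cite{Sz}. We are concerned with $\gamma=\gamma(n)\to\infty$. The case $\gamma=\sqrt n$ corresponds to the synaptic scaling of \cite{vVS}, which was observed in cultured networks by Barral and Reyes \cite{BR}.

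A law $\mu$ is called \emph{balanced} if the net input $b(x,\mu):=\int b(x,y)\mu(dy)$ vanishes on its support. Let $\cB$ be the set of such laws. For constant $\sigma$ and any diverging $\gamma(n)$, Qui\~ninao and Touboul \cite[Conjecture 1]{QT} conjectured the following.
\begin{itemize}
\item[(C1)] If $\cB$ is not empty, the network has asymptotic solutions that stay in $\cB$ for all times.
\item[(C2)] If, for $\mu\in\cB$, the support of $\mu$ attracts nearby solutions of the \emph{frozen equation} $\dot x=b(x,\mu)$, then the network started outside $\cB$ collapses onto $\cB$ in a time of order $1/\gamma$.
\end{itemize}
They supported the conjecture by simulations, and by a theorem on the McKean-Vlasov equation with a separable kernel in dimension one. They also pointed out that no systematic method was available to find the dynamics on $\cB$.

Most rigorous results concern electrical synapses, for which balance means that all voltages are equal. Concentration in the strongly coupled FitzHugh-Nagumo mean field equation was proved in Qui\~ninao and Touboul \cite{QT20}, Blaustein and Filbet \cite{BF} and Blaustein \cite{Bl}. For finite Hodgkin-Huxley networks, Bossy et al.\ \cite{BFO} showed that the empirical variance dissipates uniformly in $n$, up to an error due to the noise. Cancellation of currents was treated by MacLaurin and Vilanova \cite{MV} for a network with Poisson spikes, linear synaptic dynamics and $\gamma=\sqrt n$. Starting from balanced Gaussian data, they obtain a Gaussian limit under a stability condition on a $2\times2$ population matrix. These arguments rely on the particular form of the interaction. See also Briand et al.\ \cite{BCCH} for equations in which a constraint on the law is imposed from the outset.

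In fixed dimension, diffusions forced onto a manifold by a large drift are described by the theorem of Katzenberger \cite{Ka}. Its proof applies It\^o's formula to the limit map of the fast flow. The smoothness of this map was studied by Falconer \cite{Fa}, and its derivatives were computed by Parsons and Rogers \cite{PR}. That theory does not apply directly to \eqref{net}. The dimension grows with $\gamma$, and if $\gamma$ grows slowly then some agents are far from balance.

In this paper we disprove (C1) and (C2), and prove corrected versions of both. The frozen equation ignores the feedback of the agents on the field, so we replace it by the self-consistent flow. Our stability assumption is that the net input decays exponentially along this flow. We assume no manifold structure on $\cB$, no splitting into fast and slow variables, and no relation between $\gamma$ and $n$. The proof follows Katzenberger's strategy, with three further ingredients. An interpolation argument bounds the limit map independently of $n$. Resolvent estimates turn its derivatives into Lipschitz mean field coefficients. Finally, the few agents that receive a large noise increment are replaced by noiseless ones.

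Section \ref{s:main} contains the assumptions and the statements. Section \ref{s:ex} applies them to three classes of networks, and Section \ref{s:open} lists some open questions. The proofs of the two theorems are in the appendices.

\section{Model and main results}\label{s:main}

The model of \cite{QT} has several populations of $n$ agents each. Grouping the $i$-th agents of all populations into one vector puts it in the form \eqref{net}.

We write $\mu^n_t$ for the empirical measure of \eqref{net}, and $\mathcal P_2$ for the set of laws on $\R^d$ with a finite second moment, endowed with the Wasserstein distance $\cW_2$. The size of the net input is measured by
\[
R(\mu):=\sup_{x\in\supp\mu}|b(x,\mu)|.
\]
Throughout, $\gamma(n)$ is an arbitrary sequence tending to infinity, and the initial data are independent of the noise.

\subsubsection*{Failure of the conjecture}

A finite noisy network is in general never exactly balanced, so we understand (C1) and (C2) as statements about limits in probability. Let $h(v)=2+\tanh(16v-8)$. Consider $n$ excitatory and $n$ inhibitory neurons, with voltages $U^i$ and $V^i$ and with reversal potentials $1$ and $0$:
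\begin{equation}\label{EI}
\begin{aligned}
dU^i_t&=4\gamma\,[S^E_t(1-U^i_t)-S^I_tU^i_t]\,dt+dW^{E,i}_t,& S^E_t&=\tfrac1n\textstyle\sum_jh(U^j_t),\\
dV^i_t&=\gamma\,[S^E_t(1-V^i_t)-S^I_tV^i_t]\,dt+dW^{I,i}_t,& S^I_t&=\tfrac1n\textstyle\sum_jh(V^j_t).
\end{aligned}
\end{equation}

\begin{theo}\label{t:false}
~
\begin{itemize}
\item[a)] {\bf No collapse.} The only balanced state of \eqref{EI} is the Dirac mass at $x_*=(\frac12,\frac12)$, and $x_*$ attracts every solution of its frozen equation. However, if all pairs $(U^i,V^i)$ start at a point $x_0\ne x_*$, there is $c>0$ such that
\[
\P\big(|(U^1_t,V^1_t)-x_*|\ge c\big)\to1\qquad\text{for every }t>0.
\]
\item[b)] {\bf No confined solution.} Let $d=1$, $f=0$, $\sigma=1$ and $b(x,y)=2y-x$. Then $\cB=\{\delta_0\}$, and $0$ attracts every solution of the frozen equation. However, if $\gamma/\log n\to\infty$, then $|X^1_t|\to\infty$ in probability for every $t>0$ and every choice of initial data.
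\end{itemize}
\end{theo}

\subsubsection*{Collapse and mean field limit}

The \emph{fast flow} issued from a law $\mu$ is defined, for $x\in\supp\mu$, by
\begin{equation}\label{fast}
\frac{d}{ds}\varphi_s(x)=b(\varphi_s(x),\Phi_s\mu),\qquad\varphi_0(x)=x,\qquad\Phi_s\mu:=\mu\circ\varphi_s^{-1}.
\end{equation}
Our assumptions refer to an open set $D\subset\R^d$, which may be the whole space.

\begin{hypothesis}\label{h:reg}
~
\begin{enumerate}
\item The functions $f$ and $\sigma$ are locally Lipschitz on $\R^d$, and bounded and Lipschitz on $D$.
\item The kernel $b$ is smooth, and its derivatives of each order $\ge1$ are bounded on $\operatorname{conv}(D)\times\R^d$.
\item System \eqref{net} does not explode, and for each $T$ there are $C,q$ with $\E\sup_{t\le T}|X^i_t|^2\le C\gamma^q$.
\end{enumerate}
\end{hypothesis}

For square integrable initial data, point 3 holds whenever $b$ is bounded and $f,\sigma$ grow at most linearly.

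\begin{hypothesis}[Collective stability]\label{h:st}
There are an open set $\cO\subset\mathcal P_2$ and constants $\delta,a>0$ and $C_0\ge1$ such that, for every $\mu\in\cO$:
\begin{enumerate}
\item $|b(x,\mu)|>\delta$ for all $x\in D$ with $\dist(x,D^c)\le\delta$.
\item If $\mu(D)=1$ and $R(\mu)\le\delta$, then the fast flow issued from $\mu$ stays in $D$, and
\begin{equation}\label{relax}
R(\Phi_s\mu)\le C_0e^{-as}R(\mu)\qquad\text{for all }s\ge0.
\end{equation}
\end{enumerate}
\end{hypothesis}

Point 1 keeps nearly balanced agents away from $\partial D$, and is empty if $D=\R^d$. We set
\[
\cK:=\{\mu\in\cO\cap\cB:\ \mu(D)=1\}.
\]
A law $\pi\in\mathcal P_2$ is said to be \emph{attracted} if its fast flow stays at a positive distance from $D^c$, the function $(s,x)\mapsto\varphi_s(x)-x$ is bounded, and $\varphi_s$ converges uniformly to a map $\varphi_\infty$ with $\pi\circ\varphi_\infty^{-1}\in\cK$. By \eqref{relax}, every law that is $\cW_\infty$-close enough to a given element of $\cK$ is attracted.

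We next define the coefficients of the limit. Set $A_\mu(x)=\partial_xb(x,\mu)$. For bounded continuous functions $u$ (vector valued) and $\Gamma$ (matrix valued) on $\supp\mu$, let
\begin{align*}
L_\mu u(x)&=A_\mu(x)u(x)+\int\partial_yb(x,y)u(y)\,\mu(dy),\\
H_\mu\Gamma(x)&=\int\big[\partial^2_xb(x,y):\Gamma(x)+\partial^2_yb(x,y):\Gamma(y)\big]\mu(dy).
\end{align*}
For $\mu\in\cK$, Lemma \ref{l:semi} shows that $e^{sL_\mu}$ and $e^{sA_\mu}$ converge exponentially fast, as $s\to\infty$, to projections $P_\mu$ and $Q_\mu$. With
\[
L^\#_\mu=\int_0^\infty(e^{sL_\mu}-P_\mu)\,ds,\qquad\Gamma_s=e^{sA_\mu}\sigma\sigma^\top e^{sA_\mu^\top}\quad(0\le s\le\infty),
\]
we put
\begin{equation}\label{coef}
\beta_\mu=P_\mu f+\frac12P_\mu\int_0^\infty H_\mu(\Gamma_s-\Gamma_\infty)\,ds+\frac12L^\#_\mu H_\mu\Gamma_\infty,\qquad\Sigma_\mu=Q_\mu\sigma.
\end{equation}
The limit equation is
\begin{equation}\label{lim}
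d\bar X_t=\beta_{\mu_t}(\bar X_t)\,dt+\Sigma_{\mu_t}(\bar X_t)\,dW_t,\qquad\mu_t=\law(\bar X_t),\qquad\bar X_0=\varphi_\infty(X_0).
\end{equation}

\begin{theo}\label{t:main}
Assume Hypotheses \ref{h:reg} and \ref{h:st}, and let the $X^i_0$ be i.i.d.\ with an attracted law $\pi$.
\begin{itemize}
\item[a)] {\bf Balanced dynamics.} There is $T_*\in(0,\infty]$ such that \eqref{lim}, with $X_0$ of law $\pi$, has a pathwise unique solution on $[0,T_*)$ with $\mu_t\in\cK$ for all $t$. If $T_*<\infty$, then $\mu_t$ converges to a point of $\partial\cO$ as $t\uparrow T_*$.
\item[b)] {\bf Collapse.} For $T<T_*$ there are $C,c>0$ such that, for each $i$, with probability tending to one,
\[
|b(X^i_t,\mu^n_t)|\le C\Big(e^{-c\gamma t}+\frac{\log\gamma}{\sqrt\gamma}\Big)\qquad\text{for all }t\in[0,T].
\]
\item[c)] {\bf Propagation of chaos.} Let $\bar X^i$ be the solution of \eqref{lim} built from $(X^i_0,W^i)$. If $0<t_n<T<T_*$ and $\gamma t_n\to\infty$, then
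\[
\frac1n\sum_{i=1}^n\sup_{t_n\le t\le T}|X^i_t-\bar X^i_t|\to0\quad\text{in probability.}
\]
\end{itemize}
\end{theo}

\begin{rem}\label{r:main}
~
\begin{itemize}
\item[(i)] By exchangeability, the convergence in c) holds for each fixed agent. Moreover $\mu^n_t$ converges to the balanced law $\mu_t$ for $0<t<T_*$. These are the conclusions of (C1) and (C2), up to the time $T_*$. The limit does not depend on the sequence $\gamma(n)$.
\item[(ii)] A condition on \eqref{fast} cannot be avoided. Estimate \eqref{layer} below does not use Hypothesis \ref{h:st}, and shows that $X^i_{s/\gamma}$ follows $\varphi_s(X^i_0)$. So the network can collapse on the time scale $1/\gamma$ only if the fast flow does. The frozen equation only sees the multiplicative part $A_\mu$ of $L_\mu$.
\item[(iii)] The proof uses the equation of an agent only until it first leaves $D$. We may therefore modify $f$ and $\sigma$ on any part of $D$ that no agent visits before its exit time.
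\end{itemize}
\end{rem}

\section{Examples}\label{s:ex}

\subsection{Clamped variables}

Suppose that $b$ takes values in a subspace $F\subset\R^d$, and that point 1 of Hypothesis \ref{h:st} holds. Suppose also that $\|e^{sL_\mu}u\|_\infty\le Ce^{-as}\|u\|_\infty$ for all $F$-valued $u$ and all $\mu$ as in point 2. Then \eqref{relax} holds, with smaller $\delta$ and $a$.

Indeed, the net input $g_s=\frac d{ds}\varphi_s$ is $F$-valued. As long as no point has moved by more than $r$, it solves $\dot g_s=(L_\mu+O(r))g_s$. For small $r$ it thus decays at rate $a/2$, and the points move by at most $CR(\mu)$. This is less than $r$ when $R(\mu)$ is small.

For instance, let $b(x_*,x_*)=0$, and let $A$ and $K$ be the values of $\partial_xb$ and $\partial_yb$ at $(x_*,x_*)$. Suppose that $A$ and $A+K$ are Hurwitz, that is, their eigenvalues have negative real parts. Take for $D$ a small ball around $x_*$, and for $\cO$ a much smaller ball around $\delta_{x_*}$. Point 1 holds because $A$ is invertible. The operator $L_\mu$ is close to $u\mapsto Au+K\int u\,d\mu$, which acts as $A$ on centered functions and as $A+K$ on constants. Hypothesis \ref{h:st} follows. In both parts of Theorem \ref{t:false}, $A$ is Hurwitz and $A+K$ is not.

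\subsection{Cancellation of currents}

Let $D=\R^d$ and $b(x,y)=\alpha(x)\psi(y)$, where $\alpha:\R^d\to\R^{d\times l}$ and $\psi:\R^d\to\R^l$ are bounded together with all their derivatives. Let $f$ and $\sigma$ be bounded and Lipschitz. Set
\[
m(\mu)=\int\psi\,d\mu,\qquad M(\mu)=\int D\psi\,\alpha\,d\mu .
\]
Let $\cO$ be the preimage under $M$ of an open set whose closure is a compact set of Hurwitz matrices. Since $Mm=\int D\psi(x)b(x,\mu)\mu(dx)$, the quantities $|m|$ and $R$ are comparable on $\cO$. Along the fast flow we have $\dot m=Mm$, and the perturbation argument above gives Hypothesis \ref{h:st}.

On $\cK$ we have $A_\mu=0$, $P_\mu u=u-\alpha M^{-1}\int D\psi\,u\,d\mu$ and $L^\#_\mu(\alpha z)=-\alpha M^{-1}z$ for $z\in\R^l$. So \eqref{lim} reads
\[
d\bar X_t=f(\bar X_t)\,dt+\sigma(\bar X_t)\,dW_t-\alpha(\bar X_t)M(\mu_t)^{-1}\E\big[\big(D\psi\,f+\tfrac12D^2\psi:\sigma\sigma^\top\big)(\bar X_t)\big]dt .
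\]
The limit holds as long as $M(\mu_t)$ is Hurwitz. Here the agents remain dispersed, and the interaction becomes a Lagrange multiplier for the constraint $m=0$. A linear leak $f(x)=-x$, with constant $\alpha$ and $\sigma$ and with tanh rate functions, is brought into this setting by writing each coordinate as $\sinh u$.

\subsection{FitzHugh-Nagumo networks with chemical synapses}

The main example of \cite{QT} has two populations $p\in\{E,I\}$. A neuron of population $p$ obeys
\begin{align*}
dv_t&=(N(v_t)-w_t)\,dt+\gamma\sum_qg_{pq}\,\bar z^{\,n}_q(t)(E_q-v_t)\,dt+\sigma\,dW_t,\\
dw_t&=(c_1v_t-c_2w_t+c_3)\,dt,\qquad dz_t=\big(\omega(v_t)(1-z_t)-c_4z_t\big)dt .
\end{align*}
Here $\bar z^{\,n}_q$ is the average of $z$ over population $q$, $N$ is a cubic with negative leading coefficient, $\omega\ge0$ is smooth and bounded, and $c_2,c_4>0$. The initial data are i.i.d.\ within each population and bounded, the populations are independent, and $z_0\in[0,1]$. Define
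\[
g_p(\zeta)=\sum_qg_{pq}\zeta_q,\qquad V_p(\zeta)=\frac1{g_p(\zeta)}\sum_qg_{pq}E_q\zeta_q .
\]

\begin{corollary}
Let $\zeta(t)\in\R^2$ solve
\begin{equation}\label{planar}
\dot\zeta_p=\omega(V_p(\zeta))(1-\zeta_p)-c_4\zeta_p,
\end{equation}
starting from the two means of $z_0$. Assume that $g_E(\zeta)$ and $g_I(\zeta)$ are positive on $[0,T]$. Then, for every $t_0>0$ and every neuron of population $p$,
\[
\sup_{t_0\le t\le T}|v_t-V_p(\zeta(t))|\to0\quad\text{in probability.}
\]
If all $g_{pq}\ge0$, positivity at time $0$ implies positivity for all times.
\end{corollary}

\begin{proof}
The variables $z$ stay in $[0,1]$. We may thus replace them in the kernel by $\chi(z)$, with $\chi$ smooth, compactly supported and equal to the identity on $[0,1]$. Take $c>0$ smaller than the minimum of $g_E(\zeta)$ and $g_I(\zeta)$ on $[0,T]$. Let $\cO$ be the set of laws for which both $g_p$, evaluated at the means of $\chi(z)$, exceed $c$.

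The net input is $g_p(V_p-v_p)$, and $V_p$ is bounded on $\cO$. Let $D=\{|v_E|,|v_I|<\ell\}$ with $\ell$ large. The fast flow leaves $w$ and $z$ fixed and drives $v_p$ to $V_p$ at rate $g_p>c$. Hence Hypothesis \ref{h:st} holds and the initial law is attracted.

The coupling is bounded by $C\gamma(1+|v|)$, so It\^o's formula for $v^2+w^2$ gives point 3 of Hypothesis \ref{h:reg} with $q=2$. Until an agent leaves $D$, its variables $w$ are bounded by a constant. As in \cite{BFO}, these a priori bounds allow us to truncate the drift, by Remark \ref{r:main}~(iii).

Theorem \ref{t:main} therefore applies. The limit is balanced, so its voltages equal $V_p$ evaluated at the means of $z$. The equation for $z$ does not contain $\gamma$, and passes to the limit by part c). Taking expectations gives \eqref{planar}. Thus $\mu_t$ does not reach $\partial\cO$ on $[0,T]$, and $T_*>T$. The last assertion follows from $\zeta_p(t)\ge\zeta_p(0)e^{-c_4t}$.
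\end{proof}

\section{Concluding remarks and open problems}\label{s:open}

Theorem \ref{t:main} stops at $T_*$, and we do not describe the network once the balanced state has lost its stability. We give no rate in part c). Unbounded drifts are covered only when a truncation or a change of variables removes them, as in Section \ref{s:ex}.

Without collective stability, the limit can depend on $\gamma(n)$. In the example of Theorem \ref{t:false}~b), the network started at $0$ does remain near $0$ when $\gamma=o(\log n)$; see Appendix \ref{a:false}. It would be interesting to know whether such a dependence also occurs when the fast flow converges, but only polynomially. Another question is to find the averaged dynamics when the fast flow approaches a periodic orbit. That is the behavior we expect in \eqref{EI}, through the mechanism of Wilson and Cowan \cite{WC}.

\appendix

\section{Basic properties of the fast flow}\label{a:flow}

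We assume Hypotheses \ref{h:reg} and \ref{h:st}. A \emph{configuration} is an element $X\in L^2(\Omega;\R^d)$, where $\Omega$ is a probability space. This includes $\Omega=\{1,\dots,n\}$ with the uniform measure, in which case $\law X$ is the empirical measure. The norms $\|\cdot\|_p$ are those of $L^p(\Omega)$, and \emph{no constant below depends on $\Omega$}.

Set $G(X)=b(X,\law X)$, so that $\|G(X)\|_\infty=R(\law X)$. The flow of $\dot X=G(X)$ is $\Phi_sX=\varphi_s\circ X$. Near a configuration that is at a positive distance from $D^c$, the map $G$ is smooth for perturbations in $L^\infty$, with bounded derivatives. We write
\[
DG(X)=L_X=A_X+K_X,
\]
where $A_X$ is the multiplication by $\partial_xb(X,\law X)$. The integral operator $K_X$ is bounded from $L^1$ to $L^\infty$. If $\mu=\law X$, then $L_X(u\circ X)=(L_\mu u)\circ X$.

For a function $w$ on $\Omega$ we put $[w]:=|w|+\|w\|_1$. This is again a function on $\Omega$, and $[[w]]\le3[w]$. Operator norms are those of $L^\infty$.

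\begin{lem}\label{l:semi}
Let $\law X\in\cK$, $L=L_X$ and $A=A_X$. There are projections $P$ and $Q$, with $LP=0$ and $AQ=0$, such that
\[
\|e^{sL}-P\|+\|e^{sA}-Q\|\le Ce^{-as}.
\]
\end{lem}

\begin{proof}
For $u\in L^\infty$ and small $\eps$, inequality \eqref{relax} applies to the law of $X+\eps u$. Dividing by $\eps$ and letting $\eps\to0$ gives $\|Le^{sL}\|\le Ce^{-as}$.

Now regard $X$ as a configuration on $\Omega\times[0,1]$, and take $u=v\mathbf 1_{[0,\theta]}$ with $v\in L^\infty(\Omega)$. By Duhamel's formula,
\[
\|Le^{sL}u-Ae^{sA}u\|_\infty\le C_s\|u\|_1\le C_s\theta\|v\|_\infty .
\]
Letting $\theta\to0$ gives $\|Ae^{sA}\|\le Ce^{-as}$. Both bounds can be integrated in $s$, and the claim follows.
\end{proof}

For $\operatorname{Re}\lambda>-a$ and $\lambda\ne0$, Lemma \ref{l:semi} gives
\[
(\lambda-L)^{-1}=\frac P\lambda+\int_0^\infty e^{-\lambda s}(e^{sL}-P)\,ds,
\]
and likewise for $A$. Fix $\Lambda>a+1+\sup(\|L\|+\|A\|)$. Let $\mathcal C$ be the union of the circle $|\lambda|=a/4$ and the boundary of $\{\operatorname{Re}\lambda<-a/2,\ |\lambda|<\Lambda\}$. This contour surrounds both spectra, and both resolvents are uniformly bounded on it. For a bounded function $\Theta$ on $\mathcal C$, write
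\[
\Theta(L)=\frac1{2\pi i}\oint_{\mathcal C}\Theta(\lambda)(\lambda-L)^{-1}d\lambda .
\]
The operators $P$, $L^\#$ and $E_s:=e^{as/2}(e^{sL}-P)$ are of this form, with $\Theta$ bounded uniformly in $s$. The same functions $\Theta$ give the corresponding operators for $A$.

\begin{lem}\label{l:lip}
Let $X$ and $X'$ be configurations on $\Omega$ with laws in $\cK$. Let $|\Theta|\le1$ and $u\in L^\infty$. Then, almost everywhere,
\begin{gather}
|\Theta(L_X)u-\Theta(A_X)u|\le C\|u\|_1,\qquad|\Theta(L_X)u|\le C[u],\label{A1}\\
|\Theta(L_X)u-\Theta(L_{X'})u|+|\Theta(A_X)u-\Theta(A_{X'})u|\le C[X-X']\,\|u\|_\infty.\label{A2}
\end{gather}
Moreover, $\beta_\mu(x)$ and $\Sigma_\mu(x)$ are bounded and Lipschitz on $\{(x,\mu):\mu\in\cK,\ x\in\supp\mu\}$, for the distance $|x-x'|+\cW_2(\mu,\mu')$.
\end{lem}

\begin{proof}
We have
\[
(\lambda-L)^{-1}-(\lambda-A)^{-1}=(\lambda-L)^{-1}K(\lambda-A)^{-1}.
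\]
The last factor is a bounded multiplication, and $K$ maps $L^1$ to $L^\infty$. This proves \eqref{A1}, for the resolvent itself and hence for $\Theta(L)$.

The bounds on $D^2b$ give $|(L_X-L_{X'})v|\le C[X-X']\|v\|_\infty$, and likewise for $A$. Then \eqref{A2} follows from the resolvent identity and \eqref{A1}.

Let $H_X$ denote the lift of $H_\mu$ to $\Omega$. The bounds on $D^2b$ and $D^3b$ give
\[
|H_X\Gamma-H_{X'}\Gamma'|\le C\big([\Gamma-\Gamma']+[X-X']\|\Gamma\|_\infty\big).
\]
By \eqref{A2}, the function $\Gamma_s-\Gamma_\infty$ is bounded by $Ce^{-as/2}$, and it changes by at most $Ce^{-as/2}[X-X']$ when $X$ is replaced by $X'$. Composing these estimates in \eqref{coef}, we find that $\beta$ and $\Sigma$ are bounded and that
\[
|\beta_\mu(X)-\beta_{\mu'}(X')|+|\Sigma_\mu(X)-\Sigma_{\mu'}(X')|\le C\big(|X-X'|+\|X-X'\|_1\big)\quad\text{a.e.}
\]
Choose for the law of $(X,X')$ the mixture of an optimal coupling, with weight $1-\theta$, and of $\mu\otimes\mu'$, with weight $\theta$. The functions $\beta_\mu$ and $\Sigma_\mu$ are continuous on $\supp\mu$. So the inequality holds at every point of $\supp\mu\times\supp\mu'$, and we let $\theta\to0$.
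\end{proof}

For $\rho>0$, let $\cO_\rho$ be the set of laws at distance more than $\rho$ from $\cO^c$.

\begin{lem}\label{l:Pi}
For each $\rho>0$ there are $r,\eps\in(0,\delta\wedge1)$ and $C$ with the following property. Let $X$ take values in $D$, with $\law X\in\cO_\rho$ and $\|G(X)\|_\infty\le\eps$. Then $\Pi:=\lim_{s\to\infty}\Phi_s$ exists on the $L^\infty$-ball $B(X,r)$, and its values have laws in $\cK$. It is of class $C^3$ there, with derivatives bounded by $C$, and $D\Pi\,G=0$.

Moreover, $Y=\Pi(X)$ satisfies $\|Y-X\|_\infty\le C\|G(X)\|_\infty$ and $Y\in B(X,r)$. With $L=L_Y$ and $G''=D^2G(Y)$, we have $D\Pi(Y)=P$ and
\begin{equation}\label{D2}
D^2\Pi(Y)(u,u)=P\int_0^\infty\big[G''(e^{sL}u,e^{sL}u)-G''(Pu,Pu)\big]ds+L^\#G''(Pu,Pu).
\end{equation}
\end{lem}

\begin{proof}
By point 1 of Hypothesis \ref{h:st}, $X$ is at distance at least $\delta$ from $D^c$. Take $r$ small and $\eps\le r\min(1,a/(2C_0))$. Every $X'\in B(X,2r)$ then satisfies $\|G(X')\|_\infty\le Cr\le\delta$. By \eqref{relax}, its orbit has length at most $Cr$ and converges exponentially to a configuration $Y'$. For small $r$, the law of $Y'$ lies in $\cK$. In the same way, $\|Y-X\|_\infty\le C_0\|G(X)\|_\infty/a<r$.

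Along the orbit we have $DG(\Phi_sX')=L_{Y'}+O(e^{-as})$, and $e^{sL_{Y'}}$ is bounded by Lemma \ref{l:semi}. By Gronwall's lemma, the propagator of the linearized equation between any two times is bounded. The derivative $D^j\Phi_s$ solves this equation, with a source made of products of at least two derivatives of total order $j$. By induction,
\[
\|D^j\Phi_s\|\le C_j(1+s)^{j-1}\quad\text{on }B(X,2r).
\]
On that ball, the velocity $V_s=G\circ\Phi_s$ thus satisfies $\|V_s\|\le Ce^{-as}$ and $\|D^4V_s\|\le C(1+s)^3$.

Taylor's formula on segments of half-length $\ell\le r$, followed by polarization, gives on $B(X,r)$
\[
\|D^jV_s\|\le C\big(\ell^{-j}e^{-as}+\ell^{4-j}(1+s)^3\big),\qquad j\le3 .
\]
With $\ell=re^{-as/4}$, this is at most $Ce^{-as/5}$. Hence $\Pi=\mathrm{id}+\int_0^\infty V_s\,ds$ converges in $C^3$, with bounded derivatives. The identity $D\Pi\,G=0$ follows from $\Pi\circ\Phi_s=\Pi$.

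At the equilibrium $Y$ we have $D\Phi_s=e^{sL}$, which tends to $P$. Put $g_s=G''(e^{sL}u,e^{sL}u)$ and $g_\infty=G''(Pu,Pu)$. Then
\begin{align*}
D^2\Phi_s(u,u)&=\int_0^se^{(s-s')L}g_{s'}\,ds'\\
&=sPg_\infty+P\int_0^s(g_{s'}-g_\infty)\,ds'+\int_0^s(e^{(s-s')L}-P)g_{s'}\,ds'.
\end{align*}
The left side and the last two terms converge. Therefore $Pg_\infty=0$, and \eqref{D2} follows.
\end{proof}

The next lemma identifies the terms in It\^o's formula. Let $\xi_1,\dots,\xi_n$ be independent and uniform on $\{\pm1\}^k$, and denote by $\E_\xi$ the expectation over them.

\begin{lem}\label{l:ito}
Let $\Omega=\{1,\dots,n\}$, let $Y$ be as in Lemma \ref{l:Pi}, and let $\nu=\law Y$. Let $I\subset\Omega$ have $\theta n$ elements, and set $u_j=\mathbf 1_{j\notin I}\,\sigma(Y^j)\xi_j$. Then
\[
\big\|Pf(Y)+\tfrac12\E_\xi D^2\Pi(Y)(u,u)-\beta_\nu(Y)\big\|_2^2+\E_\xi\|Pu-\Sigma_\nu(Y)\xi\|_2^2\le C\Big(\frac1n+\theta\Big).
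\]
\end{lem}

\begin{proof}
We have $|G''(w,v)|\le C[w]\|v\|_\infty$. Together with \eqref{A1} and \eqref{D2}, this shows that replacing $I$ by the empty set changes $Pu$ and $D^2\Pi(Y)(u,u)$ by $O(\sqrt\theta)$ in $L^2$. So we may assume that $I$ is empty.

By \eqref{A1}, $\Theta(L)-\Theta(A)$ is a block matrix whose entries are $O(1/n)$. The $u_j$ are independent and centered, so
\[
\E_\xi|(\Theta(L)u-\Theta(A)u)_i|^2\le C/n\qquad\text{for each }i.
\]
Taking $\Theta(L)=P$ bounds the second term of the statement. For two bounded functions $\Theta$ and $\Theta'$ we also get, uniformly in $i$,
\begin{align*}
\E_\xi G''(\Theta(L)u,\Theta'(L)u)&=\E_\xi G''(\Theta(A)u,\Theta'(A)u)+O(n^{-1/2})\\
&=H_\nu\big(\Theta(A)\sigma\sigma^\top\Theta'(A)^\top\big)+O(n^{-1/2}).
\end{align*}
The last equality holds because the terms containing $\partial_x\partial_yb(Y^i,Y^j)$ with $j\ne i$ have mean zero.

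The integrand in \eqref{D2} equals $2e^{-as/2}G''(Pu,E_su)+e^{-as}G''(E_su,E_su)$. Its expectation is therefore $H_\nu(\Gamma_s-\Gamma_\infty)+O(e^{-as/2}n^{-1/2})$. Likewise $\E_\xi G''(Pu,Pu)=H_\nu\Gamma_\infty+O(n^{-1/2})$. Comparing with \eqref{coef} ends the proof.
\end{proof}

\section{Counterexamples: proof of Theorem \ref{t:false}}\label{a:false}

\begin{proof}[Proof of part a)]
In a balanced state of \eqref{EI}, both populations are concentrated at the point $S^E/(S^E+S^I)$. Hence $S^E=S^I$, and this point is $\frac12$. The frozen equation is
\[
\dot u=-16(u-\tfrac12),\qquad\dot v=-4(v-\tfrac12),
\]
which is globally attracting.

We first show, as in \cite{BFO}, that the empirical variances are dissipated. Since $S^E+S^I\ge2$, the deviation $\Delta$ of a voltage from the mean of its population satisfies
\[
\frac d{dt}\E\Delta^4\le-8\gamma\,\E\Delta^4+6\,\E\Delta^2\le-4\gamma\,\E\Delta^4+\frac C\gamma .
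\]
It starts from $0$, so $\E\Delta_t^4\le C\gamma^{-2}$. By Jensen's inequality, the sum $\mathcal V_t$ of the two empirical variances satisfies $\E\mathcal V_t^2\le C\gamma^{-2}$.

Let $m_t\in\R^2$ be the pair of means, and set
\[
\Psi(u,v)=\Big(4[h(u)(1-u)-h(v)u],\ h(u)(1-v)-h(v)v\Big).
\]
By Taylor's formula for $h$,
\[
dm_t=\gamma(\Psi(m_t)+e_t)\,dt+n^{-1/2}dB_t,\qquad|e_t|\le C(1+|m_t|)\mathcal V_t,
\]
where $B$ is a planar Brownian motion. Since $h(\frac12)=2$ and $h'(\frac12)=16$,
\[
D\Psi(x_*)=\begin{pmatrix}16&-32\\8&-12\end{pmatrix},
\]
and its eigenvalues are $2\pm i\sqrt{60}$. So there is a positive definite quadratic form $q$ in $x-x_*$ such that $\nabla q\cdot\Psi\ge3q$ on some set $\{q\le q_1\}$. We take $0<q_1<q(x_0)$. On that set,
\[
\nabla q\cdot(\Psi+e)\ge3q-C\sqrt q\,\mathcal V\ge-C\mathcal V^2 .
\]
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,q_1/2]$ and to $0$ on $[q_1,\infty)$. It\^o's formula gives
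\[
\P\big(q(m_t)\le q_1/2\big)\le\E\chi(q(m_t))\le C\int_0^t\Big(\gamma\,\E\mathcal V_{t'}^2+\frac1n\Big)dt'\le Ct\Big(\frac1\gamma+\frac1n\Big).
\]
Since $(U^1_t,V^1_t)-m_t\to0$ in $L^4$, the claim follows.
\end{proof}

\begin{proof}[Proof of part b)]
A balanced law is concentrated at twice its mean, so it equals $\delta_0$. The frozen equation is $\dot x=-x$. Let $m_t$ and $\bar W_t$ be the averages of the $X^i_t$ and of the $W^i_t$. Then
\[
dm_t=\gamma m_t\,dt+d\bar W_t,\qquad d(X^1_t-m_t)=-\gamma(X^1_t-m_t)\,dt+d(W^1_t-\bar W_t),
\]
and the two driving noises are independent. Given the initial data, $X^1_t$ is therefore Gaussian, with variance at least $(e^{2\gamma t}-1)/(2\gamma n)$. This tends to infinity when $\gamma/\log n\to\infty$.
\end{proof}

If all agents start at $0$, the same equations give $\E(X^1_t)^2\le\frac1{2\gamma}+\frac{e^{2\gamma t}}{2\gamma n}$. This tends to zero when $\gamma=o(\log n)$, as stated in Section \ref{s:open}.

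\section{Collapse: the network on the fast time scale}\label{a:fast}

We now begin the proof of Theorem \ref{t:main}. By Lemma \ref{l:lip}, McShane's extension theorem and a truncation, $\beta$ and $\Sigma$ extend to bounded Lipschitz functions on $\R^d\times\mathcal P_2$. With such coefficients, \eqref{lim} has a pathwise unique global solution \cite[Theorem 4.21]{CD}. Until the end of the proof, $\bar X$ and $\mu_t$ refer to this solution. We define $T_*$ as the exit time of $\mu_t$ from $\cO$. It is positive because $\mu_0\in\cK$.

Fix $T<T_*$, and $\rho>0$ such that $\mu_t\in\cO_{3\rho}$ on $[0,T]$. Let $\eps$ be given by Lemma \ref{l:Pi}, and let $t_n$ be as in part c). From now on, $\varphi_s$ is the fast flow issued from $\pi$. The quantity $R(\Phi_s\pi)\le C\|\varphi_s-\varphi_\infty\|_\infty$ is bounded and tends to zero. Choose $s_0$ such that
\[
R(\Phi_s\pi)\le\frac{\eps}{8C_0}\quad\text{and}\quad\cW_2(\Phi_s\pi,\mu_0)\le\rho\qquad\text{for }s\ge s_0 .
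\]
We view $X_t=(X^i_t)_i$ as a configuration on $\{1,\dots,n\}$, take $n$ large, and set $\eta=\gamma^{-1/2}\log\gamma$.

\subsubsection*{Exceptional agents}

Let $M^i_t=\int_0^t\sigma(X^i)\,dW^i$, stopped when $X^i$ first leaves $D$. Let $\tau_i$ be the first time at which $M^i$ has moved by $\eta$ since the preceding multiple of $1/\gamma$. The exponential martingale inequality gives
\begin{equation}\label{p}
\P(\tau_i\le T)\le p_n:=C\gamma\,e^{-c\log^2\gamma},
\end{equation}
which decays faster than any power of $1/\gamma$.

Define a configuration $Z_t$ by $Z^i_t=X^i_t$ for $t\le\tau_i$, and by $\dot Z^i=f(Z^i)+\gamma G(Z)^i$ afterwards. Let $2\delta_1$ be the minimum of $\delta$ and of the distance from the orbit of $\pi$ to $D^c$. We stop the construction at the first time $S$ at which $t=T$ or one of the following holds:
\begin{itemize}
\item[(S1)] $\|G(Z_t)\|_\infty\ge1+\sup_sR(\Phi_s\pi)$, or $\dist(Z^i_t,D^c)\le\delta_1$ for some $i$;
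\item[(S2)] $\gamma\|X_t-Z_t\|_1\ge\eta$;
\item[(S3)] $t\ge s_0/\gamma$ and $\law Z_t\notin\cO_\rho$.
\end{itemize}
After $\tau_i$, the speed of $Z^i$ is at most $C\gamma$. Therefore
\[
\frac1n\sum_i\sup_{t\le S}|X^i_t-Z^i_t|\le\Xi_n:=\frac1n\sum_i\mathbf 1_{\tau_i\le T}\Big(2\sup_{t\le T}|X^i_t|+C\gamma\Big).
\]
By \eqref{p}, Hypothesis \ref{h:reg} and the Cauchy-Schwarz inequality, $\E\,\Xi_n$ decays faster than any power of $1/\gamma$. So the probability that (S2) holds at time $S$ tends to zero.

On $[0,S]$ we have
\begin{equation}\label{Z}
dZ^i_t=\big(\gamma G(Z_t)^i+f(Z^i_t)+e^i_t\big)dt+\mathbf 1_{t<\tau_i}\sigma(Z^i_t)\,dW^i_t,
\end{equation}
where $e^i_t=\gamma\mathbf 1_{t<\tau_i}\big(b(Z^i_t,\mu^n_t)-b(Z^i_t,\law Z_t)\big)$. By (S2), $\|e_t\|_\infty\le C\eta$. The definition of $\tau_i$ then yields the pathwise bound
\begin{equation}\label{small}
\Big\|Z_{t'}-Z_t-\gamma\int_t^{t'}G(Z_{t''})\,dt''\Big\|_\infty\le C\big(1+\gamma(t'-t)\big)\eta,\qquad t\le t'\le S.
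\end{equation}

\subsubsection*{The initial layer}

Let $\Upsilon_s=(\varphi_s(X^i_0))_i$. The map $\varphi_s$ is $e^{Cs}$-Lipschitz on $\supp\pi$. Hence $\cW_2(\law\Upsilon_s,\Phi_s\pi)\le e^{Cs}\cW_2(\mu^n_0,\pi)$, and $\frac d{ds}\Upsilon_s$ differs from $G(\Upsilon_s)$ by at most a constant times this quantity. Gronwall's lemma and \eqref{small} give, for $s\le\gamma S$,
\begin{equation}\label{layer}
\|Z_{s/\gamma}-\Upsilon_s\|_\infty+\cW_2(\law\Upsilon_s,\Phi_s\pi)\le C_s\big(\eta+\cW_2(\mu^n_0,\pi)\big),
\end{equation}
with $C_s$ increasing in $s$.

Now $\cW_2(\mu^n_0,\pi)\to0$ in probability. We can thus choose $s_n\to\infty$, with $s_n\le\min(\gamma t_n,\sqrt\gamma)$, and $\kappa_n\to0$, such that with probability tending to one the right side of \eqref{layer} at $s=s_n$ is at most $\kappa_n$. When this happens, $\|G(Z_{s/\gamma})\|_\infty\le R(\Phi_s\pi)+C\kappa_n$ for $s\le s_n\wedge\gamma S$, and neither (S1) nor (S3) can occur up to time $u_n:=s_n/\gamma$.

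Let $\mathcal A_n$ be the event that this bound on the right side of \eqref{layer} holds and that $S>u_n$. It is determined at time $u_n$, and $\P(\mathcal A_n)\to1$.

\subsubsection*{Relaxation of the net input}

\begin{lem}\label{l:relax}
On $\mathcal A_n$, we have $\|G(Z_t)\|_\infty\le C(e^{-c\gamma t}+\eta)$ for $t\le S$, and $\|G(Z_t)\|_\infty\le\eps$ for $s_0/\gamma\le t\le S$. Moreover, (S1) does not hold at time $S$.
\end{lem}

\begin{proof}
Fix $s_1$ with $C_0e^{-as_1}\le\frac12$. Suppose that $s_0/\gamma\le t<S$ and $\|G(Z_t)\|_\infty\le\delta$. Then point 2 of Hypothesis \ref{h:st} applies to $\law Z_t$. By \eqref{small} and Gronwall's lemma, $\|Z_{t+s/\gamma}-\Phi_sZ_t\|_\infty\le C\eta$ for $s\le s_1$ and $t+s/\gamma\le S$. Hence
\[
\|G(Z_{t+s/\gamma})\|_\infty\le C_0e^{-as}\|G(Z_t)\|_\infty+C\eta .
\]
On $\mathcal A_n$ we have $\|G(Z_{s_0/\gamma})\|_\infty\le\eps/(4C_0)$. Iterating over intervals of length $s_1/\gamma$ gives
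\[
\|G(Z_t)\|_\infty\le\frac\eps2\,2^{-(\gamma t-s_0)/s_1}+C\eta,\qquad s_0/\gamma\le t\le S .
\]
Before $s_0/\gamma$, the net input is bounded because of (S1). This proves both bounds.

Finally, $\eps<\delta\wedge1$ and $\law Z_S\in\cO$. By point 1 of Hypothesis \ref{h:st}, every $Z^i_S$ is at distance more than $\delta$ from $D^c$. So (S1) fails at time $S$.
\end{proof}

\section{Propagation of chaos: end of the proof of Theorem \ref{t:main}}\label{a:slow}

We enlarge $\kappa_n\to0$, without changing $\mathcal A_n$, so that it dominates $\eta$, $n^{-1/2}$, $\sqrt{p_n}$, $\sqrt{u_n}$, $e^{-cs_n}$ and $\|\varphi_{s_n}-\varphi_\infty\|_\infty$. We work on $\mathcal A_n$ and on the time interval $[u_n,S]$.

By Lemmas \ref{l:Pi} and \ref{l:relax}, the configuration $Y_t=\Pi(Z_t)$ is well defined. Its law $\nu_t$ belongs to $\cK$, and
\begin{equation}\label{YZ}
\|Y_t-Z_t\|_\infty\le C\kappa_n,\qquad\|Y_{u_n}-\bar X_0\|_\infty\le C\kappa_n .
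\end{equation}
We apply It\^o's formula to \eqref{Z}. Since $D\Pi\,G=0$, the term containing $\gamma G$ disappears:
\[
dY_t=D\Pi(Z_t)\big[(f(Z_t)+e_t)\,dt+\tilde\sigma_t\,dW_t\big]+\tfrac12\E_\xi D^2\Pi(Z_t)(\tilde\sigma_t\xi,\tilde\sigma_t\xi)\,dt .
\]
Here $\tilde\sigma_t$ is block diagonal, with blocks $\mathbf 1_{t<\tau_i}\sigma(Z^i_t)$.

For a martingale $\int J_t\,dW_t$ with values in $(\R^d)^n$, the quadratic variation averaged over $i$ is $\int\E_\xi\|J_t\xi\|_2^2\,dt$. All the vectors involved are bounded in $L^\infty$. So, by \eqref{YZ} and the bounds on $D^2\Pi$ and $D^3\Pi$, replacing $Z_t$ by $Y_t$ in the coefficients costs $O(\kappa_n)$. The term containing $e_t$ is also $O(\kappa_n)$.

We then apply Lemma \ref{l:ito} with $I=\{i:\tau_i\le t\}$, whose expected proportion is at most $p_n$. With Doob's inequality we obtain
\[
Y^i_t=Y^i_{u_n}+\int_{u_n}^t\beta_{\nu_{t'}}(Y^i_{t'})\,dt'+\int_{u_n}^t\Sigma_{\nu_{t'}}(Y^i_{t'})\,dW^i_{t'}+\mathcal E^i_t,
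\]
where
\[
\E\Big[\mathbf 1_{\mathcal A_n}\frac1n\sum_i\sup_{u_n\le t\le S}|\mathcal E^i_t|^2\Big]\le C\kappa_n^2 .
\]
This is a perturbed particle system with Lipschitz coefficients, to which the coupling argument of \cite{Sz} applies.

Let $\bar\mu^n_t$ be the empirical measure of the independent processes $\bar X^i_t$. The law of large numbers in $\cW_2$ on path space gives
\[
\varpi_n:=\E\sup_{t\le T}\cW_2^2(\bar\mu^n_t,\mu_t)\to0 .
\]
For $t\ge u_n$, set
\[
\Delta_n(t)=\E\Big[\mathbf 1_{\mathcal A_n}\frac1n\sum_i\sup_{u_n\le t'\le t\wedge S}|Y^i_{t'}-\bar X^i_{t'}|^2\Big].
\]
We have $\E|\bar X^i_{u_n}-\bar X^i_0|^2\le Cu_n$, and
\begin{equation}\label{W}
\cW_2(\nu_t,\mu_t)\le\|Y_t-\bar X_t\|_2+\cW_2(\bar\mu^n_t,\mu_t).
\end{equation}
Together with \eqref{YZ} and Doob's inequality, this gives
\[
\Delta_n(t)\le C(\kappa_n^2+\varpi_n)+C\int_{u_n}^t\Delta_n(t')\,dt' .
\]
Hence $\Delta_n(T)\to0$.

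By \eqref{YZ} and \eqref{W}, $\cW_2(\law Z_S,\mu_S)\to0$ in probability. Since $\mu_S\in\cO_{3\rho}$, the probability that (S3) holds at time $S$ tends to zero. The same was shown for (S1) and (S2) in Appendix \ref{a:fast}. Therefore $\P(\mathcal A_n,\ S=T)\to1$, and the three assertions follow.

\begin{proof}[Proof of part a)]
For $t\in(0,T]$, the law $\mu_t$ is the limit in probability of the laws $\nu_t\in\cK$. The elements of $\cK$ are carried by the closed set $\{\dist(\cdot,D^c)\ge\delta\}$. On the laws carried by this set, the map $\mu\mapsto\int|b(x,\mu)|\mu(dx)$ is continuous. So $\cK$ is relatively closed in $\cO$, and $\mu_t\in\cK$.

Since $\bar X_t\in\supp\mu_t$ almost surely, $\bar X$ solves \eqref{lim} with the original coefficients \eqref{coef}. Any other solution with laws in $\cK$ also solves the extended equation, and thus coincides with $\bar X$. The last claim follows from the definition of $T_*$ and the continuity of $t\mapsto\mu_t$.
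\end{proof}

\begin{proof}[Proof of part b)]
The event $\mathcal A_n\cap\{S=T<\tau_i\}$ has probability tending to one. On it we have $X^i=Z^i$ on $[0,T]$, and
\[
|b(X^i_t,\mu^n_t)|\le\|G(Z_t)\|_\infty+C\|X_t-Z_t\|_1\le C(e^{-c\gamma t}+\eta),
\]
by Lemma \ref{l:relax} and (S2).
\end{proof}

\begin{proof}[Proof of part c)]
Recall that $u_n\le t_n$. On $\mathcal A_n\cap\{S=T\}$,
\[
\frac1n\sum_i\sup_{t_n\le t\le T}|X^i_t-\bar X^i_t|\le\Xi_n+C\kappa_n+\Big(\frac1n\sum_i\sup_{u_n\le t\le T}|Y^i_t-\bar X^i_t|^2\Big)^{1/2}.
\]
Each term on the right tends to zero in probability.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} J.~Barral and A.~D. Reyes. Synaptic scaling rule preserves excitatory-inhibitory balance and salient neuronal network dynamics. \emph{Nat. Neurosci.}, 19:1690--1696, 2016.
\bibitem{Bl} A.~Blaustein. Large coupling in a FitzHugh-Nagumo neural network: quantitative and strong convergence results. arXiv:2203.14558.
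\bibitem{BF} A.~Blaustein and F.~Filbet. Concentration phenomena in FitzHugh-Nagumo's equations: a mesoscopic approach. arXiv:2201.02363.
\bibitem{BFO} M.~Bossy, J.~Fontbona and H.~Olivero. Synchronization of stochastic mean field networks of Hodgkin-Huxley neurons with noisy channels. arXiv:1803.04379.
\bibitem{BCCH} P.~Briand, P.~Cardaliaguet, P.-\'E. Chaudru de Raynal and Y.~Hu. Forward and backward stochastic differential equations with normal constraint in law. arXiv:1903.01114.
\bibitem{CD} R.~Carmona and F.~Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I}. Springer, 2018.
\bibitem{Fa} K.~J. Falconer. Differentiation of the limit mapping in a dynamical system. \emph{J. London Math. Soc.}, 27:356--372, 1983.
\bibitem{Ka} G.~S. Katzenberger. Solutions of a stochastic differential equation forced onto a manifold by a large drift. \emph{Ann. Probab.}, 19:1587--1628, 1991.
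\bibitem{MV} J.~MacLaurin and P.~Vilanova. The hydrodynamic limit of neural networks with balanced excitation and inhibition. arXiv:2412.17273.
\bibitem{PR} T.~L. Parsons and T.~Rogers. Dimension reduction for stochastic dynamical systems forced onto a manifold by large drift: a constructive approach with examples from theoretical biology. arXiv:1510.07031.
\bibitem{QT20} C.~Qui\~ninao and J.~Touboul. Clamping and synchronization in the strongly coupled FitzHugh-Nagumo model. arXiv:1804.06758.
\bibitem{QT} C.~Qui\~ninao and J.~Touboul. Balanced dynamics in strongly coupled networks. arXiv:2501.11769.
\bibitem{Sz} A.-S. Sznitman. Topics in propagation of chaos. In \emph{Lecture Notes in Math.} 1464, pages 165--251. Springer, 1991.
\bibitem{vVS} C.~van Vreeswijk and H.~Sompolinsky. Chaos in neuronal networks with balanced excitatory and inhibitory activity. \emph{Science}, 274:1724--1726, 1996.
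\bibitem{WC} H.~R. Wilson and J.~D. Cowan. Excitatory and inhibitory interactions in localized populations of model neurons. \emph{Biophys. J.}, 12:1--24, 1972.
\end{thebibliography}
\end{document}
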